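\documentclass[pra,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Var}{\mathrm{Var}}

\begin{document}
\title{Objective Reduction and the Entropy Principle in Quantum Mechanics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A law of spontaneous wave packet reduction is constructed which obeys the
entropy inequality $\Delta S\ge\Delta E/T_0$ exactly, for all states of a
confined system with arbitrary interactions, at one universal temperature
$T_0$. Okabe postulated this inequality as the trigger of reduction. In that
form it permits signalling, and we show that the standard collapse models and
their dissipative extensions violate it. The new law has a linear master
equation. Among the laws with detailed balance that monitor the same
observables, it has the smallest rate for every transition. On a lattice it
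is proved to remove macroscopic superpositions with the Born probabilities,
at every $T_0>0$.
\end{abstract}

\maketitle

\section{INTRODUCTION}

A theory in which the wave packet really collapses places irreversibility
among the fundamental laws, and one expects it to agree with thermodynamics.
Okabe~\cite{okabe} turned this expectation into a postulate. A superposition
is to collapse onto a preferred basis, at a universal mean rate $\gamma_0$,
whenever
\begin{equation}
\Delta S>\Delta E/T_0 .
\label{okabe}
\end{equation}
Here $\Delta S$ and $\Delta E$ are the changes in the entropy and energy of
the ensemble, and $T_0$ is a universal temperature. Our aim is a reduction
law from which the entropy inequality follows as a theorem. We explain our
position in three steps.

First, we take the wave function of an individual system to be real, and its
reduction to be spontaneous. This is the view of the Ghirardi-Rimini-Weber
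(GRW) theory~\cite{grw}, of continuous spontaneous localization
(CSL)~\cite{csl}, and of the Di\'osi-Penrose (DP) model~\cite{dp}. In CSL and
DP the mass density is continuously monitored. We keep this feature unchanged.

Second, we require the density matrix to evolve linearly, since otherwise
entanglement can be used to send signals~\cite{gisin}. We shall see that the
trigger (\ref{okabe}) fails this test. The inequality must therefore be built
into the motion itself.

Third, we require the inequality to hold without approximation. The GRW, CSL
and DP models heat matter indefinitely. Their dissipative
extensions~\cite{dgrw} give a free particle a finite asymptotic energy. So
does the many-body linear friction model~\cite{lf}, provided its friction
parameter is not too large. Whether such models are thermodynamically
consistent has become a question in its own right~\cite{artini,roadmap}. A
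recent study of an oscillator with linear friction finds positive Wigner
entropy production relative to the steady state, but that state is thermal
only in the limit of weak friction~\cite{melo}. For several particles, the
energy balance of dissipative CSL does not close in general~\cite{gomes}. We
know of no collapse model for which the entropy inequality has been
established in the presence of general interactions.

We show that the difficulty has a definite cause: the collapse operators of
these models do not depend on the potential. Once that restriction is lifted,
the entropy principle selects a law. Its first-order expansion in $1/T_0$
gives the collapse operator of Ref.~\cite{lf}.

The algebra we need comes from the theory of quantum detailed
balance~\cite{fu} and of Gibbs samplers~\cite{ckg,dll}. In particular, the
use of frequency-filtered Lindblad operators, and the Hamiltonian correction
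that makes them preserve a Gibbs state, are taken from there. Becker, Rouz\'e
and Salzmann~\cite{brs} constructed such semigroups in infinite dimensions,
for finitely many Lindblad operators and a finite partition function, and
proved convergence under further hypotheses. Measurements with detailed
balance have been designed to estimate thermal averages~\cite{cg,cjly}. A
collapse theory needs more. The observable must be monitored without bias in
every state, individual wave functions must exist, and macroscopic
superpositions must be shown to disappear. These are the points supplied
here, together with the optimality of the law.

Section~\ref{basis} sets up the framework. The law and the main theorem are
given in Section~\ref{trigger}. Section~\ref{discussion} treats microscopic
and macroscopic consequences, and Section~\ref{summary} is a summary. The
longer proofs are in the appendices. We put $\hbar=k_B=1$ and
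$\beta=1/T_0$.

\section{Preferred basis problem}
\label{basis}

Let $H$ be the full Hamiltonian. We specify the preferred quantities by a
countable family of self-adjoint operators $A_a$ with
\begin{equation}
\Gamma=\Bigl\|\sum_aA_a^2\Bigr\|<\infty .
\label{Gamma}
\end{equation}
The preferred basis of Ref.~\cite{okabe} corresponds to
$A_a=\sqrt{\gamma_0}\,|\Phi_a\rangle\langle\Phi_a|$, with $\Gamma=\gamma_0$.
For particles of masses $m_j$, the mass density of CSL corresponds to
\begin{equation}
A_a=\sqrt{\gamma_0}\sum_j\frac{m_j}{m_0}\,g_a({\bf x}_j),
\label{mass}
\end{equation}
where the real functions $g_a$ satisfy
$\sum_ag_a({\bf x})g_a({\bf x}')=\exp(-|{\bf x}-{\bf x}'|^2/4r_C^2)$. Then
$\Gamma\le\gamma_0(\sum_jm_j/m_0)^2$. The smeared DP model differs only in
this kernel.

We use the linear form of the stochastic wave equation~\cite{csl,bg},
\begin{gather}
d\psi=(-iH-K)\psi\,dt+\sum_ac_a\psi\,dY_a ,
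\label{sse}\\
c_a=A_a+iF_a,\qquad K=\tfrac12\sum_ac_a^\dagger c_a+iG .
\label{cK}
\end{gather}
The $Y_a$ are independent Wiener processes under a reference probability
$\PP_0$, with expectation $\EE_0$. The Hermitian operators $F_a$ and $G$ are
still free, and CSL is the case $F_a=G=0$. It\^o's rule gives
\begin{equation}
d\|\psi\|^2=2\sum_a\langle\psi|A_a|\psi\rangle\,dY_a .
\label{norm}
\end{equation}
The physical state is $\psi_t/\|\psi_t\|$, and $\langle\cdot\rangle_t$ denotes
an average in it. The physical probability of a history is
$d\PP=\|\psi_t\|^2d\PP_0$, with expectation $\EE$. By Girsanov's theorem,
$d\hat Y_a=dY_a-2\langle A_a\rangle_tdt$ are Wiener increments under $\PP$.
Thus $Y_a$ is an unbiased record of $A_a$ in every state. The ensemble
$\rho_t=\EE_0|\psi_t\rangle\langle\psi_t|$ obeys
\begin{gather}
\dot\rho=-i[H+G,\rho]+{\cal D}\rho ,
\label{master}\\
{\cal D}\rho=\sum_a\bigl(c_a\rho c_a^\dagger
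-\tfrac12\{c_a^\dagger c_a,\rho\}\bigr).\nonumber
\end{gather}

The competition between two branches is governed by (\ref{norm}) alone. Let
$\psi_0=\psi_0'+\psi_0''$ be a unit vector with orthogonal nonzero parts, and
evolve each part by (\ref{sse}). Write $\langle\cdot\rangle'$ and
$\langle\cdot\rangle''$ for the normalized averages in the two branches, and
put
\[
\Theta_t=\int_0^t\sum_a
\bigl(\langle A_a\rangle'_u-\langle A_a\rangle''_u\bigr)^2du .
\]
The solution of (\ref{norm}) is
\[
\|\psi_t\|=\|\psi_0\|\exp\sum_a\int_0^t
\bigl(\langle A_a\rangle\,dY_a-\langle A_a\rangle^2du\bigr).
\]
Hence $\|\psi'_t\|\|\psi''_t\|e^{\Theta_t/2}$ is an exponential martingale
under $\PP_0$, with the bounded coefficients
$\langle A_a\rangle'+\langle A_a\rangle''$. Let $p$ be the probability that
$\Theta_t<\theta$ for a system started in the first branch. Using the
martingale on $\Theta_t\ge\theta$, and the Schwarz inequality on the
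complement, we get
\begin{equation}
\epsilon\equiv\EE_0\|\psi'_t\|\|\psi''_t\|
\le\tfrac12\bigl(e^{-\theta/2}+\sqrt p\,\bigr).
\label{eps}
\end{equation}
The square of the smaller of the two norms is at most their product. It
follows, on expanding $\|\psi_t'+\psi_t''\|^2$, that
\[
\Bigl|\PP\bigl(\|\psi'_t\|>\|\psi''_t\|\bigr)-\|\psi_0'\|^2\Bigr|
\le3\epsilon .
\]
Likewise the norm of the smaller branch, divided by $\|\psi_t\|$, has physical
mean at most $2\epsilon$. This is the usual collapse argument of CSL: as long
as the branches differ in $A_a$, one of them is selected with the Born
probability. Neither $F_a$ nor $G$ appears in the estimate, so we may use them
to satisfy thermodynamics.

\section{Trigger problem}
\label{trigger}

We first show why (\ref{okabe}) cannot serve as a trigger. Take the two-state
system of Ref.~\cite{okabe}, $H=-v\sigma_x$, with the eigenvectors of
$\sigma_z$ as the preferred basis and $v>T_0\log2$. The eigenvectors of
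$\sigma_x$ have $\Delta S=\log2$ and $\Delta E=\pm v$. The ground state is
therefore stable, while the excited state collapses. Once a system is in an
eigenstate of $\sigma_z$, its mean value of $\sigma_x$ remains zero. An equal
mixture of the two energy eigenstates thus develops
\[
\Tr\rho_t\sigma_x=\tfrac12(1-e^{-\gamma_0t}),
\]
whereas an equal mixture of the two preferred states keeps
$\Tr\rho_t\sigma_x=0$. A distant partner holding the other half of a singlet
can prepare either mixture at will, and so can send a signal, as in
Ref.~\cite{gisin}.

We therefore let reduction act on all states, and demand of the resulting
motion that
\begin{equation}
\Delta S\ge\Delta E/T_0 ,
\label{ineq}
\end{equation}
where $S=-\Tr\rho\log\rho$ and $E=\Tr\rho H$. For a pure initial state these
are the quantities in (\ref{okabe}). Let $\rho_G=e^{-\beta H}/Z$. The relative
entropy
\[
D(\rho\|\rho_G)=\beta E-S+\log Z
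\]
vanishes only at $\rho_G$. Relative entropy cannot increase when a completely
positive trace-preserving map is applied to both arguments. Consequently, for
such maps, (\ref{ineq}) holds for all ensembles if and only if $\rho_G$ is
stationary~\cite{mono}. This condition is restrictive.

\medskip
\noindent{\bf Theorem 1.} {\it Let a particle obey (\ref{master}) in an
isotropic harmonic trap. Suppose that the $c_a$ do not depend on the center
or frequency of the trap, and that $\sum_ac_a^\dagger c_a$ is bounded. The
bounded operator $G$ may depend on the trap. If (\ref{ineq}) holds in every
trap with the same finite $T_0$, then ${\cal D}=0$.}
\medskip

The proof is in Appendix~\ref{traps}. The theorem applies to GRW, CSL, DP and
the dissipative models of Ref.~\cite{dgrw}. Earlier obstructions of this
kind~\cite{nogo} concern translation-invariant dissipators, and no such
invariance is assumed here.

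The collapse operators must then depend on the Hamiltonian. To see how, let
$|i\rangle$ be the energy eigenstates and $\omega_{ij}=E_i-E_j$. The rate of
the transition $j\to i$ is $W_{ij}=\sum_a|\langle i|c_a|j\rangle|^2$. Let
$W^0_{ij}$ be its value for $F_a=0$, and define
\begin{equation}
f(\omega)=\frac{2}{1+e^{\beta\omega/2}}=1-\tanh\frac{\beta\omega}{4}.
\label{f}
\end{equation}

\noindent{\bf Theorem 2.} {\it (a) For any choice of the $F_a$, detailed
balance, $W_{ij}=e^{-\beta\omega_{ij}}W_{ji}$, implies}
\begin{equation}
W_{ij}\ge f(\omega_{ij})^2\,W^0_{ij}.
\label{lower}
\end{equation}
{\it (b) Suppose that
$\langle i|c_a|j\rangle=\varphi(\omega_{ij})\langle i|A_a|j\rangle$, with one
function $\varphi$ for all systems. Then (\ref{ineq}) implies detailed
balance. If $\varphi$ is real and continuous, it implies $\varphi=f$.}
\medskip

For (a), note that $c_a+c_a^\dagger=2A_a$. The triangle inequality gives
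\[
2\sqrt{W^0_{ij}}\le\sqrt{W_{ij}}+\sqrt{W_{ji}}
=(1+e^{\beta\omega_{ij}/2})\sqrt{W_{ij}} .
\]
For (b), take a two-level system of splitting $\omega$ and one off-diagonal
observable. Since $[G,\rho_G]$ has no diagonal elements, stationarity of the
populations requires
$|\varphi(\omega)|=e^{-\beta\omega/2}|\varphi(-\omega)|$. This is detailed
balance. A real $\varphi$ also satisfies $\varphi(\omega)+\varphi(-\omega)=2$.
It cannot vanish, for then it would vanish at both $\pm\omega$. Since
$\varphi(0)=1$, continuity makes it positive, and the two relations give
$\varphi=f$.

Reality of $\varphi$ has a simple meaning. It makes $F_a$ odd under time
reversal, like a velocity, when $H$ and $A_a$ are even. We are thus led to the
reduction law
\begin{equation}
c_a={\cal F}(A_a),\qquad
K=\tfrac12{\cal F}\Bigl(\sum_ac_a^\dagger c_a\Bigr),
\label{law}
\end{equation}
where
$\langle i|{\cal F}(X)|j\rangle=f(\omega_{ij})\langle i|X|j\rangle$. It
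attains (\ref{lower}) for all transitions at once. The second formula
fixes $G$, and is the correction of Refs.~\cite{ckg,dll}.

The law can be written without the spectrum. With
$X(t)=e^{iHt}Xe^{-iHt}$ and $\dot X=i[H,X]$,
\begin{gather}
{\cal F}(X)=X+\frac{i\beta}{4}\int dt\,\kappa(t)\dot X(t),
\label{kernel}\\
\kappa(t)=\frac{4}{\pi\beta}\log\coth\frac{\pi|t|}{\beta}.\nonumber
\end{gather}
Here $\kappa$ is the probability density with Fourier transform
$\tanh(\beta\omega/4)/(\beta\omega/4)$, known from quantum belief
propagation~\cite{qbp}. It decays as $e^{-2\pi|t|/\beta}$. For the mass
density, $F_a$ is therefore a friction term proportional to the divergence of
the current, averaged over a thermal time.

Replacing $\kappa$ by a delta function gives $\varphi=1-\beta\omega/4$, the
collapse operator of Ref.~\cite{lf}. That choice fails (\ref{ineq}) at every
finite temperature. Indeed $|\varphi(\omega)/\varphi(-\omega)|\to1$ at large
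$\omega$, so in a stiff trap the flow out of the ground state of $\rho_G$
exceeds the flow into it. For the position of an oscillator, (\ref{law}) gives
$x+ip\tanh(\beta\omega/4)/m\omega$, an operator used by Gao~\cite{gao}.

Since $f$ does not decay as $\omega\to-\infty$, the $c_a$ need not be bounded,
and it is not evident that (\ref{sse}) has solutions. Our main result is that
it does, with no energy cutoff and no condition on the interactions.

\medskip
\noindent{\bf Theorem 3.} {\it Let $H$ be self-adjoint and bounded below, let
the $A_a$ satisfy (\ref{Gamma}), and let $0<T_0<\infty$. Equations (\ref{sse})
and (\ref{law}) define a process $\psi_t$ on a dense set of initial vectors,
which extends by continuity to all of them. It satisfies (\ref{norm}), and the
ensemble evolves by a completely positive trace-preserving semigroup.
Moreover:

(a) If the system consists of two noninteracting parts, and each $A_a$ acts on
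only one of them, the semigroup is the tensor product of those of the parts.

(b) For every initial ensemble,}
\begin{equation}
\Tr\rho_te^{H/2T_0}\le e^{\Gamma t}\,\Tr\rho_0e^{H/2T_0}.
\label{energy}
\end{equation}

{\it (c) If $\Tr e^{-H/2T_0}<\infty$, the entropy inequality (\ref{ineq})
holds between any two times, for every initial ensemble of finite energy.

(d) If in addition only multiples of the identity commute with $H$ and all the
$A_a$, every ensemble converges to $\rho_G$ in trace norm.}
\medskip

The proof is in Appendix~\ref{mastereq}. Part (a), with linearity, excludes
signals of the kind found above. The trace condition in (c) is what we mean by
a confined system. It holds for particles in a box or a harmonic trap, with
Coulomb forces for example.

The condition in (d) holds for identical spinless particles in three
dimensions, with the observables (\ref{mass}), whenever the form domain of $H$
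contains the smooth compactly supported wave functions and is contained in
$H^1_{\rm loc}$. The $A_a$ separate unordered configurations, so a projector
commuting with them is an indicator function of the positions. If it also
commutes with $H$, it preserves the form domain. The indicator is then locally
constant on the set of configurations without coincident particles. That set
is connected, so the projector is $0$ or $1$. Such a gas therefore reaches
exact thermal equilibrium from every initial state.

\section{Discussion}
\label{discussion}

Let us return to $H=-v\sigma_x$. The two preferred projectors are equivalent
to the single observable $A=\sqrt{\gamma_0/2}\,\sigma_z$. The law gives $G=0$
and
\[
c=\sqrt{\gamma_0/2}\,\bigl[\sigma_z-i\sigma_y\tanh(v/2T_0)\bigr].
\]
The ground state, a superposition of the two preferred states, is left at the
rate
\begin{equation}
W=\frac{2\gamma_0}{(1+e^{v/T_0})^2}.
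\end{equation}
This is $\gamma_0/2$ for $v\ll T_0$ and exponentially small for $v\gg T_0$.
Okabe's distinction between weakly and strongly bound superpositions is thus
recovered, with a crossover in place of the threshold $v=T_0\log2$.

Ref.~\cite{okabe} also estimates that the anomalous power is of order
$T_0\gamma_0$. We can replace the estimate by a bound. If the initial state
has no component above the energy $E_*$, then (\ref{energy}) and Jensen's
inequality give
\begin{equation}
\Tr\rho_tH\le E_*+2T_0\Gamma t ,
\end{equation}
with $\Gamma=\gamma_0$ for a preferred basis. The probability of finding an
energy above $E_*+\delta$ at time $t$ is at most $e^{\Gamma t-\delta/2T_0}$.
No confinement is needed for either statement.

Each transition rate is the CSL rate times $f^2<4$. An upward transition by
$\omega$ carries the factor $f^2\le4e^{-\omega/T_0}$. When $H$ includes the
radiation field, this applies, to first order in $\gamma_0$, to photon
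emission from matter in its ground state. The emission sought in X-ray
tests~\cite{xray} is then exponentially suppressed if $T_0$ is far below the
photon energy. Downward transitions behave differently. By (\ref{lower}), any
law of the form (\ref{sse}) with detailed balance must induce them at no less
than the CSL rate, and at no less than nearly four times that rate when
$\omega\gg T_0$. Lowering $T_0$ therefore cannot hide the effect from
measurements of the lifetimes of excited states.

We turn to macroscopic bodies. The estimate (\ref{eps}) is useful only while
the branches stay distinct. One might fear that the friction merges them, or
that at low $T_0$ it builds a new superposition, such as the symmetric ground
state of a magnet. On a lattice both possibilities can be excluded.

Consider spins on a finite subset of $\mathbb{Z}^d$, with $H=\sum_xh_x$ and
$A_x=\sqrt{\gamma_0}\,q_x$. The Hermitian operators $h_x$ and $q_x$ act within
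a distance $R$ of the site $x$, and $\|h_x\|\le J$, $\|q_x\|\le1$. A
macroscopic variable is an average
\[
Q=\frac1n\sum_xw_xq_x,\qquad |w_x|\le1,\quad\sum_x|w_x|\le n ,
\]
with real weights and $n\ge1$. Let
$\Var_tQ=\langle Q^2\rangle_t-\langle Q\rangle_t^2$ be its spread in the
individual wave function.

\medskip
\noindent{\bf Theorem 4.} {\it There are constants $C,\mu>0$, depending only
on $d,R,J,\gamma_0$ and $T_0$, such that for every initial wave function, all
$t>0$ and all real $k$,}
\begin{gather}
\EE\,\Var_tQ\le\max\Bigl\{\frac{1}{\gamma_0nt},\ \frac{C}{n^{2/3}}\Bigr\},
\label{var}\\
\bigl|\EE\,e^{ik\langle Q\rangle_t}-\langle e^{ikQ}\rangle_0\bigr|
\le C|k|t+\frac{k^2}{2}\,\EE\,\Var_tQ .
\label{born}
\end{gather}
{\it A quantum operation at one site changes the mean of an observable $O$ at
distance $\ell$, after a time $t$, by at most $4\|O\|e^{Ct-\mu\ell}$.}
\medskip

The proof is in Appendix~\ref{lattice}. By (\ref{var}), a macroscopic variable
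acquires a definite value in a time of order $1/\gamma_0n$, and its mean
spread stays small at all later times. By (\ref{born}), at
$t=n^{-1/2}/\gamma_0$ the characteristic function of this value differs from
the initial Born characteristic function by $O(n^{-1/2})$ for each $k$. The
Hamiltonian and the friction are fully included. It has been argued that
exact conservation of the Born weights prevents a collapse model from
producing equilibrium~\cite{mukherjee}. Here the two are reconciled by their
time scales: the weights drift at a rate bounded independently of $n$, while
the collapse rate grows with $n$.

Some limits should be stated. The theory is nonrelativistic, and $H$ is taken
to be independent of time. The $c_a$ are not strictly local, and we have
bounded their tails only on a lattice, with constants that depend on $T_0$.
In the continuum, Theorem~3 holds as stated, but the collapse estimate remains
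the conditional one, (\ref{eps}). The values of $\gamma_0$ and $T_0$ are left
to experiment.

\section{Summary}
\label{summary}

The entropy criterion permits signalling when used as a trigger. As a law of
motion it cannot be met by bounded collapse operators that ignore the
potential. It is met exactly by (\ref{law}), which multiplies each Bohr
component of the monitored observables by $2/(1+e^{\omega/2T_0})$. This is the
only real continuous universal filter with that property, and it minimizes
every transition rate compatible with detailed balance. The resulting process
exists for every Hamiltonian bounded below. It takes confined irreducible
systems to equilibrium, and on a lattice it gives macroscopic variables
definite values with the Born probabilities.

\appendix

\section{Master equation}
\label{mastereq}

We prove Theorem 3. Shift the energy so that $H\ge0$, and put
\[
r=e^{-\beta H/4},\qquad s=r^2 .
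\]
These are injective contractions, so $e^{-us}\to0$ strongly as $u\to\infty$.
The idea is to work with $r^{-1}c_ar$ and $r^{-1}Kr$, which turn out to be
bounded.

{\it Two bounded operators.} Define, as weak integrals,
\begin{align}
B_a&=2\int_0^\infty du\;re^{-us}A_a\,re^{-us},\label{B}\\
N&=\sum_a\int_0^\infty du\;e^{-us}B_asB_ae^{-us}.\label{N}
\end{align}
The map $A_a\mapsto B_a$ is completely positive and preserves the identity.
Hence $B_a$ is self-adjoint, and the Schwarz inequality for such maps gives
$\sum_aB_a^2\le\Gamma$. We claim that
\begin{equation}
0\le N\le4\Gamma .
\label{Nbound}
\end{equation}
In the integral for $rB_a$, write $se^{-vs}=\partial_v(1-e^{-vs})$ and
integrate by parts. The boundary terms vanish, and
\[
rB_a=2\int_0^\infty dv\,(1-e^{-vs})A_a\,r^3e^{-vs}.
\]
For a vector $\chi$, put $h(v)=\|r^3e^{-vs}\chi\|$. Since
$\|1-e^{-vs}\|\le1$, Minkowski's inequality gives
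\[
\Bigl(\sum_a\|rB_ae^{-us}\chi\|^2\Bigr)^{1/2}
\le2\sqrt\Gamma\int_u^\infty h(v)\,dv .
\]
The integral over $u$ of the square of the left side is
$\langle\chi|N|\chi\rangle$. Hardy's inequality~\cite{hardy} and the spectral
theorem give
\[
\int_0^\infty\!du\Bigl(\int_u^\infty\!h\,dv\Bigr)^2
\le4\int_0^\infty\!v^2h(v)^2dv=\|\chi\|^2 ,
\]
because $\int_0^\infty v^2z^3e^{-2vz}dv=1/4$ for every $z>0$. This proves
(\ref{Nbound}).

Differentiating the integrands of (\ref{B}) and (\ref{N}), we find
\begin{align}
sB_a+B_as&=2rA_ar,\label{LB}\\
sN+Ns&=\sum_aB_asB_a .\label{LN}
\end{align}
These equations have unique bounded solutions, since $sX+Xs=0$ implies
$X=e^{-us}Xe^{-us}\to0$. Now set
\[
c_a=rB_ar^{-1},\qquad K=rNr^{-1}
\]
on the range of $r$. In an energy basis $f(\omega_{ij})=2s_i/(s_i+s_j)$, so
(\ref{LB}) and (\ref{LN}) give exactly the matrix elements (\ref{law}). For
continuous spectrum they serve as the definition of (\ref{law}).

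{\it The process.} For $\psi_0=r\chi_0$, put $\psi_t=r\chi_t$, where
\begin{equation}
d\chi=(-iH-N)\chi\,dt+\sum_aB_a\chi\,dY_a .
\label{chi}
\end{equation}
In the interaction picture this equation has bounded coefficients. Picard
iteration therefore gives a unique continuous square-integrable solution, and
$\psi_t$ solves (\ref{sse}) in that picture. Apply It\^o's rule to
$\|\psi\|^2=\langle\chi|s|\chi\rangle$. The drift vanishes by (\ref{LN}), and
the noise term is that of (\ref{norm}) by (\ref{LB}). As
$\sum_a\langle A_a\rangle^2\le\Gamma$, the squared norm is a strictly positive
martingale.

Thus $\psi_0\mapsto\psi_t$ is a linear isometry from a dense subspace into the
square-integrable random vectors, and it extends to the whole Hilbert space.
Doob's inequality,
\[
\PP_0\Bigl(\sup_{u\le t}\|\psi_u\|^2>\delta\Bigr)\le\|\psi_0\|^2/\delta ,
\]
applied to differences, shows that approximating paths converge uniformly in
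probability. The limit is continuous and satisfies (\ref{norm}), in which only
bounded operators occur. Averaging over the noise gives a completely positive
trace-preserving map, since it is an isometry followed by a partial trace. The
semigroup property follows from the Markov property of (\ref{chi}) and
continuity.

For (a), we have $s=s_1\otimes s_2$. The operators $B_a$ of the separate parts
solve (\ref{LB}), and $N_1\otimes1+1\otimes N_2$ solves (\ref{LN}). By
uniqueness, (\ref{chi}) splits into two equations with independent noises.

For (b), note that $\|\chi\|^2=\langle\psi|e^{\beta H/2}|\psi\rangle$ and
\[
\frac{d}{dt}\EE_0\|\chi\|^2
=\EE_0\langle\chi|\sum_aB_a^2-2N|\chi\rangle\le\Gamma\,\EE_0\|\chi\|^2 .
\]
Mixed states follow by linearity.

For (c), write $\rho_t=r\xi_tr$ with
$\xi_t=\EE_0|\chi_t\rangle\langle\chi_t|$. The master equation takes the form
\begin{gather}
\dot\xi=-i[H,\xi]-{\cal Q}\xi,\label{xi}\\
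{\cal Q}\xi=N\xi+\xi N-\sum_aB_a\xi B_a .\nonumber
\end{gather}
By assumption $s$ has finite trace, and by (\ref{LN}) it is stationary. Hence
$\rho_G=rsr/Z$ is stationary, and $D(\rho_t\|\rho_G)$ does not increase. The
energy stays finite, because $D(\rho\|s/\Tr s)\ge0$ implies
$\beta E/2\le D(\rho\|\rho_G)+{\rm const}$. This proves (\ref{ineq}).

{\it Approach to equilibrium.} For (d), use the Hilbert-Schmidt product. With
respect to it, ${\cal Q}$ is bounded and self-adjoint. Both $e^{-t{\cal Q}}$
and the evolution (\ref{xi}) are positive maps fixing $s$. They therefore
preserve each set
\[
I_b=\{\xi:-bs\le\xi\le bs\}.
\]
Its elements are the operators $rXr$ with $X$ Hermitian and $\|X\|\le b$, so
$I_b$ is compact in the Hilbert-Schmidt norm. These sets span a dense
subspace, on which $e^{-t{\cal Q}}$ has bounded orbits. The spectral theorem
then gives ${\cal Q}\ge0$. Along (\ref{xi}),
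\[
\frac{d}{dt}\|\xi_t\|_2^2=-2\Tr\xi_t{\cal Q}\xi_t\le0,
\]
and $\Tr s\xi_t$ is constant.

Take $\xi_0\in I_b$ with $\Tr s\xi_0=0$, and let $\eta$ be a limit point of
$\xi_t$ as $t\to\infty$. The norm is constant along the orbit of $\eta$. Hence
${\cal Q}\eta_t=0$ and $\eta_t=e^{-iHt}\eta e^{iHt}$ for $t\ge0$. Splitting
$\eta$ into its positive and negative parts, we obtain
\[
0=\Tr\eta_+{\cal Q}\eta_++\Tr\eta_-{\cal Q}\eta_-
+2\sum_a\Tr\eta_+B_a\eta_-B_a .
\]
Every term is nonnegative, so ${\cal Q}\eta_+=0$. Let $\Pi$ be the support
projector of $\eta_+$. Multiplying ${\cal Q}\eta_+=0$ on both sides by $1-\Pi$
gives $(1-\Pi)B_a\Pi=0$, that is, $[B_a,\Pi]=0$. The same argument applies to
$\eta_t$, so $B_a$ commutes with $e^{-iHt}\Pi e^{iHt}$ for all $t\ge0$.

Let $X$ be the part of $\Pi$ with matrix elements $\omega_{ij}=\nu$. It is a
weak limit of the time averages of $e^{i\nu t}e^{-iHt}\Pi e^{iHt}$, so it
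commutes with $B_a$. It also satisfies $rX=e^{-\beta\nu/4}Xr$. Together with
(\ref{LB}) this gives $r[X,A_a]r=0$, and hence $[X,A_a]=0$. Then $X^\dagger X$
and $XX^\dagger$ commute with $H$ and all the $A_a$, and are scalars. So $X$
is a multiple of a unitary operator that shifts the energy by $\nu$. As $H$ is
bounded below, $X=0$ unless $\nu=0$.

It follows that $\Pi$ commutes with $H$ and the $A_a$, and is $0$ or $1$. Thus
$\eta$ has a definite sign, and $\Tr s\eta=0$ forces $\eta=0$. We conclude
that $\|r\xi_tr\|_1\le Z^{1/2}\|\xi_t\|_2\to0$. Taking
$r\xi_0r=\rho_0-\rho_G$ proves (d) for ensembles supported on finitely many
energy levels. These are dense, and the evolution contracts the trace norm, so
(d) holds for all ensembles.

\section{Harmonic traps}
\label{traps}

We prove Theorem 1. Let $\phi_{\bf y}$ be the ground state of the trap with
center ${\bf y}$ and frequency $\omega$. Let $p_i$ be the Gibbs weights, and
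put $\Lambda=\|\sum_ac_a^\dagger c_a\|$. Stationarity means
${\cal D}\rho_G=i[G,\rho_G]$. Its expectation in $\phi_{\bf y}$ gives
\begin{multline*}
p_0\sum_a\bigl\|c_a\phi_{\bf y}
-\langle\phi_{\bf y}|c_a|\phi_{\bf y}\rangle\phi_{\bf y}\bigr\|^2\\
=\sum_{i>0}p_i\sum_a|\langle\phi_{\bf y}|c_a|i\rangle|^2
\le(1-p_0)\Lambda .
\end{multline*}
Since $p_0=(1-e^{-\beta\omega})^3$, the vector $c_a\phi_{\bf y}$ differs from
a multiple of $\phi_{\bf y}$ by $O(e^{-\beta\omega/2})$, uniformly in
${\bf y}$. The multiple has modulus at most $\sqrt\Lambda$.

Let $u$ and $v$ be continuous functions with disjoint compact supports. For
${\bf y}$ in the support of $u$, the overlap $\langle v|\phi_{\bf y}\rangle$
is exponentially small in $\omega$. So, therefore, is
$\langle v|c_a|\phi_{\bf y}\rangle$. On the other hand,
\[
u=\lim_{\omega\to\infty}\Bigl(\frac{m\omega}{4\pi}\Bigr)^{3/4}
\int d^3y\;u({\bf y})\,\phi_{\bf y}
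\]
in norm. Because $c_a$ does not depend on the trap, we obtain
$\langle v|c_a|u\rangle=0$. Thus $c_a$ commutes with the projector on every
cube, and is a function of position. In particular it is normal.

Now fix one trap. Stationarity and normality give
\[
0=\Tr\rho_G{\cal D}\rho_G=-\tfrac12\sum_a\|[c_a,\rho_G]\|_2^2 .
\]
Each $c_a$ therefore commutes with $\rho_G$, and has the nondegenerate ground
state as an eigenvector. As that state vanishes nowhere, the function $c_a$ is
constant, and ${\cal D}=0$.

\section{Macroscopic variables}
\label{lattice}

We prove Theorem 4. The constants $C$ and $\mu$ may change from line to line,
but depend only on the stated parameters.

{\it Locality.} Call a family $X_x$ localized if $X_x=\sum_{\ell\ge0}
X_{x,\ell}$, where $X_{x,\ell}$ acts in the ball of radius $\ell$ about $x$
and $\|X_{x,\ell}\|\le Ce^{-\mu\ell}$. Equivalently, $X_x$ is uniformly
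bounded and can be approximated in that ball with an exponentially small
error. The property is preserved by adjoints, products and commutation with
$H$.

It is also preserved by the average $\int dt\,\kappa(t)X(t)$. We use the
Lieb-Robinson bound~\cite{lr}: if $X$ acts in a ball of radius $\ell$, then
$X(t)$ is approximated in the concentric ball of radius $3\ell$ with error at
most $C(1+\ell)^d\|X\|e^{v_0|t|-2\ell}$, where $v_0$ depends on $d,R,J$. This
error is exponentially small for $|t|\le\ell/v_0$, and the remaining times
have exponentially small weight under $\kappa$.

By (\ref{kernel}), the families $c_x$, $F_x$ and
\[
G_x=\frac{\beta}{8}\int dt\,\kappa(t)\,i[H,c_x^\dagger c_x](t)
\]
are localized, and $G=\sum_xG_x$. Any localized family satisfies
$\|[X_x,q_y]\|\le Ce^{-\mu|x-y|}$. Hence
\begin{equation}
\|[X_x,Q]\|\le C/n,\qquad\sum_x\|[X_x,Q]\|\le C .
\label{comm}
\end{equation}
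Observables evolve with the generator
\begin{multline}
{\cal L}O=\sum_x\Bigl(i[h_x+G_x,O]\\
+\tfrac12c_x^\dagger[O,c_x]+\tfrac12[c_x^\dagger,O]c_x\Bigr).
\label{gen}
\end{multline}
From (\ref{comm}) and $\|[X,e^{ikQ}]\|\le|k|\,\|[X,Q]\|$ we obtain
\begin{equation}
\|{\cal L}Q\|\le C,\qquad\|{\cal L}e^{ikQ}\|\le C|k| .
\label{drift}
\end{equation}

{\it Reduction.} Write $V=\Var_tQ$. It\^o's rule gives
\begin{gather*}
d\langle Q\rangle=\langle{\cal L}Q\rangle dt+\sum_x\zeta_x\,d\hat Y_x,\\
\zeta_x=\langle\{A_x,Q\}\rangle-2\langle A_x\rangle\langle Q\rangle
+\langle i[Q,F_x]\rangle .
\end{gather*}
We also have
${\cal L}(Q^2)=\{Q,{\cal L}Q\}+\sum_x[Q,c_x]^\dagger[Q,c_x]$. The drift of $V$
is therefore
\[
\langle\{Q-\langle Q\rangle,{\cal L}Q\}\rangle
+\sum_x\langle[Q,c_x]^\dagger[Q,c_x]\rangle-\sum_x\zeta_x^2 .
\]
The first term is at most $C\sqrt V$ by (\ref{drift}), and the second is at
most $C/n$ by (\ref{comm}). For the third, (\ref{comm}) gives
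\[
\Bigl|\sum_xw_x\zeta_x-2\sqrt{\gamma_0}\,nV\Bigr|\le C .
\]
Since $\sum_xw_x^2\le n$ and $(a-b)^2\ge a^2/2-b^2$, the Schwarz inequality
yields $\sum_x\zeta_x^2\ge2\gamma_0nV^2-C/n$. By Jensen's inequality,
$\bar V=\EE V$ obeys
\[
\frac{d\bar V}{dt}\le C\sqrt{\bar V}+\frac Cn-2\gamma_0n\bar V^2 .
\]
For a sufficiently large $C'$, the right side is at most $-\gamma_0n\bar V^2$
whenever $\bar V\ge C'n^{-2/3}$. So $\bar V$ cannot cross this level from
below, and while it is above the level, $1/\bar V\ge\gamma_0nt$. This proves
(\ref{var}).

By (\ref{drift}), $\EE\langle e^{ikQ}\rangle_t$ differs from its initial value
by at most $C|k|t$. Taylor's formula gives
$|\langle e^{ikQ}\rangle_t-e^{ik\langle Q\rangle_t}|\le k^2V/2$. Together
these prove (\ref{born}).

{\it Signals.} The argument is of the type used for local dissipative
dynamics~\cite{poulin}. Let $P_y$ replace the operator at site $y$ by its
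normalized trace. Put $O_t=e^{t{\cal L}}O$ and $b_y(t)=\|(1-P_y)O_t\|$. By
(\ref{gen}), ${\cal L}=\sum_{x,\ell}{\cal L}_{x,\ell}$, where
${\cal L}_{x,\ell}$ acts in the ball of radius $\ell$ about $x$, has norm at
most $Ce^{-\mu\ell}$, and annihilates operators that act trivially in the
ball.

The commutator $[P_y,{\cal L}_{x,\ell}]$ vanishes unless $y$ lies in the ball.
In that case it annihilates $\prod_zP_zO_t$, where $z$ runs over the ball, and
telescoping gives $\|O_t-\prod_zP_zO_t\|\le\sum_zb_z$. Duhamel's formula and
the contractivity of $e^{t{\cal L}}$ then give
\[
b_y(t)\le b_y(0)+C\int_0^tdu\sum_ze^{-2\mu|y-z|}\,b_z(u)
\]
for a suitably small $\mu$. Let $\ell_y$ be the distance from $y$ to the
support of $O$. The quantity $\max_ye^{\mu\ell_y}b_y$ is initially at most
$2\|O\|$, and by Gronwall's inequality it grows at most as $e^{Ct}$. An
operation at $y$ leaves $P_yO_t$ unchanged, so it changes the mean of $O_t$ by
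at most $2b_y(t)$. This completes the proof.

\end{document}
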